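\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sie}{{\mathbb H}}
\newcommand{\PN}[1]{{\mathbb P}_{#1}}
\newcommand{\cO}{{\cal O}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}

\numberwithin{equation}{section}
\newtheorem{stmt}[equation]{}
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{example}{\begin{stmt}{\bf Example.}\rm}{\end{stmt}}
\newenvironment{abs}{\begin{stmt}\rm}{\end{stmt}}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1}.}{\hfill$\Box$\par\medskip}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim~#1:} {\em #2}\par\smallskip}
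\renewcommand{\labelenumi}{\arabic{enumi}.)}

\begin{document}

\title{On periods and holomorphic normal projective connections on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Three kinds of compact K\"ahler manifolds have an obvious atlas with projective coordinate changes: $\PN{n}$, \'etale quotients of tori, and ball quotients. Kobayashi and Ochiai \cite{KO} showed that no other K\"ahler surface, and no other K\"ahler--Einstein manifold, carries a holomorphic normal projective connection. In {\em On manifolds with holomorphic normal projective connections}, \cite{JR}, Jahnke and Radloff found a fourth kind in dimension three. The purpose of this article is to give a simpler proof of their classification:

\medskip

\noindent{\bf Theorem~\ref{main}} {\em A complex projective manifold of dimension $3$ has a holomorphic normal projective connection if and only if it is
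\begin{enumerate}
\item $\PN{3}$,
\item an \'etale quotient of an abelian threefold,
\item an \'etale quotient of a smooth modular family of false elliptic curves, or
\item a manifold with universal cover the ball ${\mathbb B}^3$.
\end{enumerate}
Each of these manifolds also has a flat holomorphic normal projective connection.}

\medskip

As in \cite{JR}, we use Mori theory, abundance for threefolds and K\"ahler--Einstein metrics to reduce to Kodaira dimension $1$ or $2$. These two cases are the substance of the theorem. In \cite{JR} they are treated separately. That proof needs the equidimensionality of the Iitaka fibration, Oguiso's description of its singular fibers, the canonical bundle formula, an extension theorem of Fujiki, computations with Atiyah classes on a ramified cover, and a case analysis of multiple fibers. It ends by quoting the characterization of Shimura curves by Viehweg and Zuo \cite{VZ}, which rests on Simpson's correspondence.

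None of this is needed here. We regard the periods of the fibers as vector fields on $X$. By Liouville's theorem they preserve the connection. Hence they solve a linear differential equation of second order whose coefficients are holomorphic {\em also along the singular fibers}. Existence and uniqueness for this equation lead to 2.) and 3.) of the following statement.

\medskip

\noindent{\bf Theorem~\ref{key}} {\em Let $X$ be a projective manifold with a holomorphic normal projective connection. Assume that $K_X$ is semiample and $g=\dim X-\kappa(X)>0$.
\begin{enumerate}
\item The smooth fibers of the Iitaka fibration are \'etale quotients of abelian varieties.
\item Their period matrix extends to a holomorphic map $\tau:\tilde X\to\Sie_g$ from the whole universal cover of $X$ to Siegel space.
\item If $\kappa(X)>0$, then $c\,d\tau(x)\neq0$ for all $x\in\tilde X$ and all row vectors $0\neq c\in\C^g$.
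\end{enumerate}}

\noindent For a threefold with $\kappa(X)=2$, the function $j(\tau)$ would then be holomorphic and non--constant on $X$. For $\kappa(X)=1$, the map $\tau$ factors through the Iitaka fibration of an \'etale cover, and the chain rule shows that this fibration is smooth. A few lines with the Schwarz lemma give $\tau(t)=t\cdot1_2$, and the quaternion algebra can be read off from the lattice.

We mention the closest further work. Flat connections are classified in all dimensions in \cite{JR2}, by way of Koll\'ar's theorem on abelian group schemes and \cite{VZ}. For general parabolic geometries, McKay \cite{McK} shows under abundance that the Iitaka fibration of a finite cover is an abelian group scheme; he also works with connections on open sets where $K_X$ has a holomorphic connection. The extension of Killing fields is due to Nomizu \cite{No} and Amores \cite{Am}. Killing fields and Christoffel symbols of connections on elliptic surfaces are studied by Dumitrescu \cite{Du} and Garcia \cite{Ga}. Biswas and Dumitrescu \cite{BD} determine all projective connections on the modular families. The relation between Shimura curves and extremal discs in Siegel space is known, see M\"oller and Viehweg \cite{MV}. The argument on rational curves in section~\ref{sec rat} is that of \cite{JR}, included for completeness.

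Theorem~\ref{key} is proved in section~\ref{sec min}. Section~\ref{sec fam} deals with smooth families, and section~\ref{sec three} contains the proof of Theorem~\ref{main}.

\section{Connections and Killing fields}

Let $X$ be a connected complex manifold of dimension $n\ge2$.

\begin{abs}\label{def}
{\bf Projective connections.} (\cite{KO}, \cite{BD}). A {\em holomorphic normal projective connection}, or {\em projective connection} for short, is given by an open cover $\{X_i\}$ and torsion free holomorphic connections $\nabla^i$ on $T_{X_i}$ such that
\begin{equation}\label{equiv}
\nabla^i_uv-\nabla^j_uv=\phi_{ij}(u)v+\phi_{ij}(v)u
\end{equation}
for holomorphic $1$--forms $\phi_{ij}$ on $X_i\cap X_j$. This is the condition on the Atiyah class in \cite{JR}, written in cocycles. Any local connection related to the $\nabla^i$ as in (\ref{equiv}) is called a {\em representative}. The projective connection is {\em flat} if it is locally isomorphic to the standard one on $\PN{n}$. Equivalently, it comes from an atlas with projective coordinate changes.

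The connections induced on $-K_X$ by $\nabla^i$ and $\nabla^j$ differ by $(n+1)\phi_{ij}$. Hence a nowhere vanishing section $s$ of $mK_X$ on an open set is parallel for exactly one representative on that set. Replacing $s$ by $hs$ changes this representative by the form $\phi=\frac{1}{m(n+1)}\,d\log h$.
\end{abs}

\begin{example}\label{kuga}
Let $B\subset M_2(\R)$ be a quaternion division algebra over $\Q$ with $B\otimes\R=M_2(\R)$. Let $\Lambda\subset B$ be a lattice, and let $\Gamma$ be a torsion free subgroup of finite index in
\[\Gamma_\Lambda=\{\gamma\in\SL_2(\R)\mid\Lambda\gamma=\Lambda\}.\]
Let $\lambda\in\Lambda$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ act on $\C^2\times\Sie$, where $\Sie$ is the upper half plane, by
\[(z,t)\mapsto\Big(z+\lambda\tbinom t1,\;t\Big),\qquad(z,t)\mapsto\Big(\frac z{ct+d},\;\frac{at+b}{ct+d}\Big).\]
The quotient by $\Lambda\rtimes\Gamma$ is a projective threefold fibered over the compact Shimura curve $\Sie/\Gamma$. It is called a {\em smooth modular family of false elliptic curves}; up to a change of coordinates this is \cite[Example~1.2]{JR}. Both maps are projective transformations of $[z:t:1]\in\PN{3}$.
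\end{example}

A {\em Killing field} of a holomorphic connection $\nabla$ on the tangent bundle is a holomorphic vector field whose local flow preserves $\nabla$.

\begin{lemma}\label{killing}
{\rm (\cite{No}, \cite{Am})} Let $\nabla$ be a holomorphic connection on the tangent bundle of a ball $V\subset\C^n$, and let $p\in V$. Every germ of a Killing field at $p$ extends to a Killing field on $V$. If the field and its first derivatives vanish at $p$, then it is zero.
\end{lemma}

\begin{proof}
The equation ${\cal L}_v\nabla=0$ expresses the second derivatives of $v$ linearly in $y=(v,\partial v)$. So it reads $dy=Ay$, where $A$ is a matrix of holomorphic $1$--forms on $V$. Solve this linear equation along the segment from $p$ to $q\in V$, with initial value $y(p)$. The value at $q$ depends holomorphically on $q$, and equals $y(q)$ for $q$ near $p$. This extends $v$, and the extension is Killing by the identity theorem. It is zero if $y(p)=0$.
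\end{proof}

\begin{abs}\label{quoted}
{\bf Quoted results.} Apart from classical facts on tori, Fuchsian groups and harmonic forms, we use the following for a projective manifold $X$.
\begin{itemize}
\item[(a)] If $K_X$ is not nef and $\nu^*T_X$ is ample for every non--constant $\nu:\PN{1}\to X$, then $X\simeq\PN{n}$ (\cite{Mo}; \cite[I, Theorem~4.2]{MP}).
\item[(b)] If $(X,\Delta)$ is klt, $\Delta\ge0$, and $K_X+\Delta$ is not nef, then $X$ contains a rational curve (\cite[Theorem~3.7]{KM}).
\item[(c)] If $n=3$ and $K_X$ is nef, then $K_X$ is semiample (Miyaoka, Kawamata; \cite{Ka}).
\item[(d)] A vector bundle on $X$ with a holomorphic connection has vanishing real Chern classes (\cite{At}). If $c_1(X)$ and $c_2(X)$ vanish in real cohomology, then $X$ is an \'etale quotient of an abelian variety (\cite{Yau}).
\item[(e)] If $K_X$ is ample and $X$ has a projective connection, then $X$ is a ball quotient (\cite{KO}, with the K\"ahler--Einstein metric of Aubin and Yau).
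\end{itemize}
\end{abs}

\begin{abs}
{\bf Notation and conventions.} An \'etale quotient is the target of a finite \'etale map. The transpose of $Z$ is $Z^T$. Siegel space $\Sie_g$ consists of the symmetric complex $g\times g$ matrices with positive definite imaginary part. The Cayley map $Z=(\tau-i)(\tau+i)^{-1}$ identifies it with the bounded domain ${\cal D}_g$ of symmetric matrices of operator norm $<1$.
\end{abs}

\section{Rational curves}\label{sec rat}

\begin{proposition}\label{rat}
Let $X\not\simeq\PN{n}$ be a projective manifold with a projective connection. Then $K_X$ is nef. If $K_X$ is big, then $X$ is a ball quotient.
\end{proposition}

\begin{proof}
Let $\nu:\PN{1}\to X$ be non--constant. Write $\nu^*T_X=\bigoplus\cO(a_k)$ and $\sum a_k=(n+1)d$. Since $d\nu:\cO(2)\to\nu^*T_X$ is non--zero, some $a_k$ is at least $2$. If $a_k\le1$, then the $k$--th component of $d\nu$ vanishes. By (\ref{equiv}), the local connections on $\cO(a_k)$ obtained by projecting the $\nu^*\nabla^i$ then differ by $\nu^*\phi_{ij}$. Those on $\det\nu^*T_X$ differ by $(n+1)\nu^*\phi_{ij}$. These cocycles compute the degrees, so $a_k=d$.

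If some $a_k\le0$, it follows that $d\le0$ and that all $a_l\ge d$, with one strict inequality. This gives $(n+1)d>nd$, which is absurd. Hence $\nu^*T_X$ is ample. By \ref{quoted}(a), $K_X$ is nef, and therefore no such $\nu$ exists.

If $K_X$ is big, write $K_X\sim_\Q A+E$ with $A$ ample and $E$ effective. By \ref{quoted}(b), $K_X+\varepsilon E$ is nef for small rational $\varepsilon>0$. Adding $\varepsilon A$ shows that $K_X$ is ample, and \ref{quoted}(e) applies.
\end{proof}

\section{Minimal manifolds and their periods}\label{sec min}

Let $X$ be projective with $K_X$ semiample. The Iitaka fibration $f:X\to Y$ has connected fibers, $Y$ is normal of dimension $\kappa(X)$, and $mK_X=f^*L$ for some $m>0$ and some ample $L$. Let $Y^0$ be the largest open subset of $Y_{reg}$ over which $f$ is a submersion, and put $X^0=f^{-1}(Y^0)$. By a smooth fiber we mean a fiber over $Y^0$. The preimage $\tilde X^0$ of $X^0$ in the universal cover $\tilde X$ is the complement of a proper analytic subset, and hence connected.

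\begin{theorem}\label{key}
Assume that $X$ has a projective connection and that $g=\dim X-\kappa(X)>0$.
\begin{enumerate}
\item The smooth fibers of $f$ are \'etale quotients of abelian varieties.
\item Their period matrix, defined by (\ref{period}) below, extends to a holomorphic map $\tau:\tilde X\to\Sie_g$.
\item If $\kappa(X)>0$, then $c\,d\tau(x)\neq0$ for all $x\in\tilde X$ and all row vectors $0\neq c\in\C^g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivialize $L$ on an open cover $\{Y_i\}$. By \ref{def} we get representatives $\nabla^i$ on the sets $X_i=f^{-1}(Y_i)$, and the forms $\phi_{ij}$ are multiples of logarithmic differentials of functions pulled back from $Y$.

Let $F$ be a smooth fiber. It lies in some $X_i$, so $T_X|_F$ has a holomorphic connection. As the normal bundle of $F$ is trivial, \ref{quoted}(d) gives 1.).

Thus $\pi_1(F)$ acts on $\C^g$ by affine maps. Let $\Lambda$ be its lattice of translations. The finite group $\pi_1(F)/\Lambda$ acts faithfully on $\Lambda$, so $\Lambda$ is the largest abelian subgroup of finite index. In particular it is locally constant as $F$ varies. Over a small ball $U\subset Y^0$, the cover of $f^{-1}(U)$ belonging to $\Lambda$ is therefore a smooth family of tori. After the choice of a section, it is the quotient of $\C^g\times U$ by maps
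\[T_\lambda(z,t)=(z+\lambda(t),t),\qquad\lambda\in\Lambda,\]
where $\lambda(t)$ is holomorphic in $t$ and additive in $\lambda$. We call $\lambda(t)\partial_z$ a {\em period field}. On each fiber it is the constant field whose flow at time one is $T_\lambda$. So the period fields do not depend on the choices, and they form a locally constant subsheaf of $T_{X^0}$ with stalk $\Lambda\simeq\Z^{2g}$.

\claim{1}{The period fields are Killing fields of $\nabla^i$ on $X_i\cap X^0$.}

Let $U\subset Y_i$, and write $d+\Theta$ for the pull--back of $\nabla^i$ to $\C^g\times U$. Define $\lambda(t)$ and $T_\lambda$ for all $\lambda\in\Lambda_\C=\Lambda\otimes\C\simeq\C^{2g}$ by linearity. Then $T_\lambda$ preserves the connection if and only if
\begin{equation}\label{inv}
\Theta(z+\lambda(t),t)(dT_\lambda u,dT_\lambda v)=dT_\lambda\,\Theta(z,t)(u,v)-d^2T_\lambda(u,v)
\end{equation}
for all $z,t$ and all vectors $u,v$. This holds for $\lambda\in\Lambda$.

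Fix $t$. The maps $dT_\lambda$, $(dT_\lambda)^{-1}=dT_{-\lambda}$ and $d^2T_\lambda$ are independent of $z$ and of degree $\le1$ in $\lambda$. Letting $z$ run through a compact fundamental domain and $\lambda$ through $\Lambda$, we see from (\ref{inv}) that $\Theta(\cdot,t)$ has at most cubic growth on $\C^g$. By Liouville's theorem it is a polynomial. Now both sides of (\ref{inv}) are polynomials in $\lambda\in\C^{2g}$. They agree on $\Z^{2g}$, and hence everywhere. In particular the flow $s\mapsto T_{s\lambda}$ of $\lambda(t)\partial_z$ preserves the connection.

\claim{2}{The period fields and the period matrix extend to $\tilde X$.}

Let $V\subset X_i$ be any coordinate ball and $p\in V\cap X^0$. By Claim~1 and Lemma~\ref{killing}, the germs of period fields at $p$ extend to Killing fields on $V$. Since $V\cap X^0$ is connected, the identity theorem shows that these extensions are exactly the period fields at every point of $V\cap X^0$. So the sheaf of period fields extends to a locally constant subsheaf of $T_X$. From now on we regard $\Lambda$ as a group of vector fields on $\tilde X$, on which $\pi_1(X)$ acts. Over $X_i$ these fields are Killing for $\nabla^i$. They are annihilated by the $\phi_{ij}$, because they are tangent to the smooth fibers.

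Fix a K\"ahler form $\omega$ on $X$. On each torus $\C^g/\Lambda$ its class defines a real symplectic form $Q$ on $\Lambda_\R$, positive and of type $(1,1)$. This form is locally constant on $X^0$, hence constant on $\tilde X^0$ and invariant under $\pi_1(X)$. Choose a symplectic basis $e_1,\dots,e_g,e'_1,\dots,e'_g$ of $\Lambda_\R$. By Riemann's bilinear relations, the fields $e_k$ are pointwise independent on $\tilde X^0$, and
\begin{equation}\label{period}
e'_j=\sum\nolimits_k\tau_{jk}\,e_k
\end{equation}
for a holomorphic map $\tau:\tilde X^0\to\Sie_g$, equivariant for $\pi_1(X)\to\Sp(\Lambda_\R,Q)$.

The Cayley transform $Z$ of $\tau$ is bounded, so it extends holomorphically to $\tilde X$. If $Z(x)$ had norm $1$ at some point, then $a^TZ(x)b=1$ for suitable unit vectors $a,b$. The maximum principle would give $a^TZb\equiv1$, which is false on $\tilde X^0$. So $\tau$ extends with values in $\Sie_g$, and (\ref{period}) holds on all of $\tilde X$. This proves Claim~2 and 2.).

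\claim{3}{If $\kappa(X)>0$, the $\C$--linear map $\Lambda_\C\to H^0(\tilde X,T_{\tilde X})$ is injective.}

Suppose that its kernel $W$ is non--zero. At a point of $\tilde X^0$, the complex structure of the fiber gives a decomposition $\Lambda_\C=T^{1,0}\oplus T^{0,1}$, and evaluation at this point has kernel $T^{0,1}$. Hence $\bar W\subset T^{1,0}$, and the hermitian form $-iQ(w,\bar w)$ is positive definite on $\bar W$. So $\bar W$ is a unitary representation of $\pi_1(X)$. An orthonormal basis gives non--zero vector fields $v_1,\dots,v_r$ on $\tilde X$. Together they form a holomorphic vector field on $X$ with values in a unitary flat bundle.

We use the classical device of contracting with the K\"ahler form (cf.\ \cite{Li}). The $(0,1)$--forms $\omega(v_k,\cdot)$ are $\bar\partial$--closed. Hodge decomposition with unitary coefficients gives
\[\omega(v_k,\cdot)=\bar\eta_k+\bar\partial u_k\]
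with holomorphic $1$--forms $\eta_k$ and smooth functions $u_k$ on $\tilde X$, where the tuples $(\bar\eta_k)$ and $(u_k)$ transform under $\pi_1(X)$ like $(v_k)$. The holomorphic function $\alpha=\sum\eta_k(v_k)$ descends to $X$, so it is constant. On a torus $\C^g/\Lambda$ covering a smooth fiber, the flat bundle is trivial, the $v_k$ are non--zero constant fields, and
\[\sum\omega(v_k,\bar v_k)=\bar\alpha+\sum\bar v_k(u_k).\]
The last sum has mean value zero for the Haar measure, and the left side does not. Hence $\alpha\neq0$.

Now $\theta_i=\alpha^{-1}\sum\eta_k(\nabla^iv_k)$ descends to a holomorphic $1$--form on $X_i$. From (\ref{equiv}) and $\phi_{ij}(v_k)=0$ we get $\theta_i-\theta_j=\phi_{ij}$. So the $\nabla^i$, changed by the forms $-\theta_i$, glue to a holomorphic connection on $T_X$. Then $c_1(X)=0$, contrary to $\kappa(X)>0$. This proves Claim~3.

\medskip

To prove 3.), suppose $c\,d\tau(x)=0$. By (\ref{period}), the element
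\[w=\sum\nolimits_jc_j\Big(e'_j-\sum\nolimits_k\tau_{jk}(x)e_k\Big)\in\Lambda_\C\]
defines the vector field $\sum_{j,k}c_j(\tau_{jk}-\tau_{jk}(x))e_k$. This field is Killing near $x$, and it vanishes at $x$ together with its first derivatives. By Lemma~\ref{killing} it is zero. Claim~3 gives $w=0$, that is, $c=0$.
\end{proof}

\section{Families of abelian surfaces}\label{sec fam}

For a smooth family of abelian surfaces over a curve $C$, the period matrix is a function on the universal cover $\tilde C$. We write $\tau'$ for its derivative in a local coordinate. The first of the following propositions is a special case of the results of \cite{VZ}; we prove it directly.

\begin{proposition}\label{modular}
Let $f:X\to C$ be a smooth family of abelian surfaces over a compact curve, with $X$ projective. If $\det\tau'$ has no zero, then $X$ is an \'etale quotient of a smooth modular family of false elliptic curves.
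\end{proposition}

\begin{proposition}\label{flat}
Every \'etale quotient of a smooth modular family of false elliptic curves has a flat projective connection.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{schwarz}
Let $C$ be a compact curve, and let $\tau:\tilde C\to\Sie_g$ be holomorphic and equivariant for a homomorphism $\pi_1(C)\to\Sp_{2g}(\R)$. Assume that $\det\tau'$ has no zero. Then, up to the action of $\Sp_{2g}(\R)$, we have $\tau(t)=t\cdot1_g$ for a suitable isomorphism $t:\tilde C\to\Sie$.
\end{lemma}

\begin{proof}
The Cayley transform $Z$ is bounded and non--constant, so $\tilde C$ is a disc $\{|\zeta|<1\}$. Consider the positive function
\[u=\frac{|\det Z'|\,(1-|\zeta|^2)^g}{\det(1-\bar ZZ)}.\]
It is unchanged by automorphisms of the disc. It is also unchanged by $\Sp_{2g}(\R)$, since a transformation of ${\cal D}_g$ with automorphy factor $M$ multiplies both $|\det Z'|$ and $\det(1-\bar ZZ)$ by $|\det M|^{-2}$. So $u$ descends to $C$ and has a minimum. We may assume that it is attained at $\zeta=0$ and that $Z(0)=0$.

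Write $Z=\sum_{k\ge1}Z_k\zeta^k$ and $\|A\|^2=\tr(\bar A^TA)$. Then
\[\log u=\log|\det Z'|+(\|Z_1\|^2-g)|\zeta|^2+O(|\zeta|^3).\]
The first term is harmonic, and the Laplacian of $\log u$ is non--negative at the minimum. Hence $\|Z_1\|^2\ge g$. On the other hand $\|Z\|^2<g$ on the disc, so Parseval's formula gives $\sum\|Z_k\|^2\le g$. Therefore $Z=\zeta Z_1$ with $\|Z_1\|^2=g$. As $Z_1$ has operator norm $\le1$, it is unitary. A symmetric unitary matrix has the form $AA^T$ with $A$ unitary, and $Z\mapsto A^{-1}Z(A^T)^{-1}$ comes from $\Sp_{2g}(\R)$. So we may assume $Z=\zeta\cdot1_g$, which is the assertion.
\end{proof}

\begin{lemma}\label{auto}
Let a lattice $\Lambda\subset M_2(\R)$ act on $\C^2\times\Sie$ as in Example~\ref{kuga}. Every automorphism $h$ of $\C^2\times\Sie$ which normalizes $\Lambda$ has the form
\[h(z,t)=\Big(\frac{\rho z}{ct+d}+s(t),\;\gamma t\Big),\qquad\rho\in{\rm GL}_2(\R),\quad\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\R),\]
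with $s$ holomorphic. It acts on $\Lambda$ by $\lambda\mapsto\rho\lambda\gamma^{-1}$.
\end{lemma}

\begin{proof}
By Liouville's theorem, $h$ covers an automorphism $\gamma$ of $\Sie$. The $z$--derivative of the first component of $h$ is periodic for the lattice $\Lambda\binom t1$, so it depends only on $t$. Write it as $\rho(t)/(ct+d)$. If $h\lambda h^{-1}=\lambda'$, then
\[\rho(t)\lambda\tbinom t1=(ct+d)\,\lambda'\tbinom{\gamma t}1=\lambda'\gamma\tbinom t1.\]
Since $\Lambda$ spans $M_2(\R)$, both $\rho(t)$ and $t\rho(t)$ are real polynomials of degree $\le1$. So $\rho$ is a real constant, and $\lambda'=\rho\lambda\gamma^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{modular}]
We may make finite \'etale base changes. Let $S\subset X$ be an irreducible curve of degree $\delta>0$ over $C$. In a fiber $F$, consider the equation $\sum_{s\in S\cap F}(x-s)=0$, where the sum is taken with multiplicities in the group of translations of $F$. With a local section as origin, it reads $\delta x=\sigma$ for a holomorphic section $\sigma$. So its solutions form a finite \'etale cover of $C$. After base change to a component of this cover, $f$ has a section.

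By Lemma~\ref{schwarz} we can identify $\tilde C$ with $\Sie$ and choose the symplectic basis so that $e'_k=te_k$. Taking the section as origin and $e_k=\partial/\partial z_k$, we get $\tilde X=\C^2\times\Sie$ and $\pi_1(X)=\Lambda\rtimes\Gamma$, where $\Gamma\simeq\pi_1(C)$ preserves $\{z=0\}$. Identify $\sum(a_ke'_k+b_ke_k)$ with the matrix whose columns are $(a_k)$ and $(b_k)$. Then $\Lambda$ is a lattice in $M_2(\R)$ acting as in Example~\ref{kuga}, and
\[Q(\lambda,\mu)=\tr(\lambda J\mu^T),\qquad J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right).\]
By Lemma~\ref{auto}, each element of $\Gamma$ is given by $s=0$ and a pair $(\rho,\gamma)$, unique up to a common sign. The invariance of $Q$ means $\rho^T\rho=1$. Passing to a subgroup of index $\le2$, we may assume that always $\rho\in{\rm SO}(2)$.

Consider the $\Q$--algebra
\[B=\{b\in M_2(\R)\mid\Lambda_\Q\,b\subset\Lambda_\Q\}.\]
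It acts faithfully on $\Lambda_\Q$, so $B\otimes\R\to M_2(\R)$ is injective. Since ${\rm SO}(2)$ is abelian, the commutator subgroup of $\Gamma$ consists of pairs $(1,\gamma)$, and these $\gamma$ lie in $B$. They form a non--solvable group, because $C$ has genus $\ge2$. A proper subalgebra of $M_2(\R)$ is commutative or triangular, and so has a solvable group of units. Hence $B\otimes\R=M_2(\R)$, and $B$ is an indefinite quaternion algebra.

The commutant of $B$ in $\End(\Lambda_\R)$ is defined over $\Q$ and consists of the left multiplications. So $R=\{b\in M_2(\R)\mid b\Lambda\subset\Lambda\}$ is a lattice in $M_2(\R)$. From $\rho\Lambda=\Lambda\gamma$ we get $\rho R\rho^{-1}=R$. As ${\rm SO}(2)$ is compact, the $\rho$ induce only finitely many automorphisms of $R$. On a subgroup of finite index in $\Gamma$ we therefore have $\rho=\pm1$. Pass to this subgroup and choose the signs so that $\rho=1$.

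Now $\Gamma$ is a torsion free subgroup of the discrete group $\Gamma_\Lambda$, and it acts as in Example~\ref{kuga}. It has finite index because it is cocompact. If $B$ contained a nilpotent $N\neq0$, then $\Gamma$ would contain $1+kN$ for some integer $k\neq0$. But a cocompact Fuchsian group has no parabolic elements. So $B$ is a division algebra, and $\Lambda_\Q=\lambda_0B$ for any $0\neq\lambda_0\in\Lambda$. The matrix $\lambda_0$ is invertible since $\Lambda$ spans $M_2(\R)$. The coordinate change $z\mapsto\lambda_0^{-1}z$ commutes with $\Gamma$ and moves $\Lambda$ into $B$. We have arrived at Example~\ref{kuga}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
The manifold is $(\C^2\times\Sie)/\Pi$, where $\Pi$ contains $\Lambda\rtimes\Gamma$ with finite index. Choose $\Pi'\subset\Lambda\rtimes\Gamma$ normal and of finite index in $\Pi$. By Liouville's theorem, $\Pi$ acts on $\Sie$. The lattice $\Lambda\cap\Pi'$ is the kernel of the action of $\Pi'$ on $\Sie$, so it is normal in $\Pi$. By Lemma~\ref{auto}, every element of $\Pi$ is the product of a shear $\sigma_s(z,t)=(z+s(t),t)$ and a projective transformation which normalizes the group of all shears.

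Let $P_s$ be the pull--back of the standard projective connection by $\sigma_s$. It is flat, and it is represented by $d+s''(t)\,dt^2\otimes\partial_z$. By the above, $\Pi$ permutes the $P_s$. Since $\Lambda\rtimes\Gamma$ fixes $P_0$, the orbit of $P_0$ is a finite set $\{P_{s_1},\dots,P_{s_N}\}$. Its mean value, formed by averaging representatives, is $\Pi$--invariant. It equals $P_s$ for $s=\frac1N\sum s_k$, so it is flat.
\end{proof}

\section{Threefolds}\label{sec three}

\begin{theorem}\label{main}
{\rm (Jahnke, Radloff)} A complex projective manifold $X$ of dimension $3$ has a holomorphic normal projective connection if and only if it is
\begin{enumerate}
\item $\PN{3}$,
\item an \'etale quotient of an abelian threefold,
\item an \'etale quotient of a smooth modular family of false elliptic curves, or
\item a manifold with universal cover the ball ${\mathbb B}^3$.
\end{enumerate}
Each of these manifolds also has a flat holomorphic normal projective connection.
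\end{theorem}

\begin{proof}
In the cases 1.), 2.) and 4.), the universal cover is an open subset of $\PN{3}$ on which the deck group acts projectively. This gives a flat projective connection. Case 3.) is Proposition~\ref{flat}.

Conversely, let $X\not\simeq\PN{3}$ have a projective connection. By Proposition~\ref{rat} and \ref{quoted}(c), $K_X$ is semiample. If $\kappa(X)=3$, then $X$ is a ball quotient by Proposition~\ref{rat}. If $\kappa(X)=0$, then $X$ is the only fiber of its Iitaka fibration, and Theorem~\ref{key} puts us in case 2.). For the remaining two values we use the notation of section~\ref{sec min}.

\medskip

\noindent{\em The case $\kappa(X)=2$.} Here $g=1$. After rescaling $\omega$ we may take for $e_1,e'_1$ a basis of $\Lambda$ over $\Z$. Then $\pi_1(X)$ acts on $\tau$ through $\SL_2(\Z)$. So $j\circ\tau$, where $j$ is the modular function, is a holomorphic function on the compact manifold $X$. Hence $\tau$ is constant, contrary to Theorem~\ref{key}, 3.). This case does not occur.

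\medskip

\noindent{\em The case $\kappa(X)=1$.} Here $g=2$. Replace $X$ by the finite \'etale cover belonging to the kernel of $\pi_1(X)\to{\rm GL}(\Lambda/3\Lambda)$, and let $f:X\to C$ be the Iitaka fibration of this cover. By Minkowski's lemma, the kernel of ${\rm GL}(\Lambda)\to{\rm GL}(\Lambda/3\Lambda)$ is torsion free. So for a smooth fiber $F$ of the old fibration, the finite group $\pi_1(F)/\Lambda$ injects into ${\rm GL}(\Lambda/3\Lambda)$. The general fibers of $f$ are therefore the tori $\C^2/\Lambda$ themselves, and $\tilde X$, $\Lambda$ and $\tau$ have not changed. Moreover, the image $G$ of $\pi_1(X)$ in $\Sp(\Lambda_\R,Q)$ is now discrete and torsion free. It acts freely on $\Sie_2$, and $\tau$ descends to a holomorphic map of manifolds
\[p:X\longrightarrow\Sie_2/G.\]

The map $p$ is constant on the smooth fibers. Near a general point of a component of any other fiber we have $f=x_1^k$ in suitable coordinates, so by continuity $p$ is constant on this component as well. The fibers are connected and $f_*\cO_X=\cO_C$. Hence $p=p_0\circ f$ with $p_0$ holomorphic.

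By Theorem~\ref{key}, 3.), $dp$ vanishes nowhere. So $df$ vanishes nowhere, and $f$ is smooth. By Theorem~\ref{key}, 1.), every fiber is an \'etale quotient of an abelian surface. Its fundamental group is that of the general fiber, hence abelian, so it is itself an abelian surface. Finally, Theorem~\ref{key}, 3.) now says that $c\,\tau'\neq0$ everywhere for all $c\neq0$, that is, $\det\tau'$ has no zero. By Proposition~\ref{modular} we are in case 3.).
\end{proof}

\end{document}
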